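# Molecular Chemical Engines: The Largest Chance of Exceeding the Second-Law Limit in a Finite Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A molecular chemical engine can by chance deliver more work in one cycle than the free energy $\Delta\mu$ released by one reaction. We determine how large this chance can be when the cycle takes a long but finite time $\tau$. For Sasaki's single-site engine with bounded binding and unbinding rates, the largest probability of delivering at least $\Delta\mu+\Lambda k_{\rm B}T$ is shown to be $e^{-\Lambda}[1-(1+o(1))L\sqrt{2\ln\tau/\tau}]$, where $L$ is an explicit thermodynamic length. All logarithmic corrections are also obtained. The maximum is taken over all operations without feedback, however abrupt, and no Gaussian approximation is assumed. The same law holds for a two-level system driven between given end points, where it fixes the rate and the coefficient left open by Miller and Perarnau-Llobet. Two sudden strokes can outperform the single stroke previously regarded as optimal.

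KEYWORDS: molecular chemical engine, second law of thermodynamics, work fluctuation, finite-time operation, thermodynamic length

## 1. Introduction

Molecular motors such as $\rm F_1$-ATPase consume their fuel one molecule at a time, and the work obtained from each molecule fluctuates. Sasaki [1] analyzed an idealized engine of this kind under infinitely slow, or pseudo-static, operation. He found that a single cycle can deliver more than the free energy $\Delta\mu$ of the reaction, although the average obeys the second law. The purpose of this paper is to find how often this can be made to happen at a finite speed.

Earlier studies of such events fall into two groups. The first places no limit on the duration. Jarzynski's equality [2] implies that an excess of $\Lambda k_{\rm B}T$ has probability at most $e^{-\Lambda}$. Cavina, Mari and Giovannetti [3] showed that two infinitely slow strokes separated by one quench reach this bound. Related protocols have been realized with a single-electron device [4] and a mechanical oscillator [5].

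The second group concerns finite durations. The best estimate known to us is that of Miller and Perarnau-Llobet [6]. They kept the one-quench form, treated the work in the slow strokes as Gaussian, and expressed its variance through a thermodynamic length. They concluded that the gap to Jarzynski's bound closes as $\tau^{-\alpha}$ with some $\alpha<1/2$. The exponent and the coefficient were left to a numerical fit, and protocols of other forms were not analyzed.

In the present work we optimize over all operations. It will be shown that the relative gap is asymptotically $L\sqrt{2\ln\tau/\tau}$, and we give a formula for it whose relative error decays as a power of $\tau$. The main task is to prove that no rapid or irregular operation does better. The length $L$ is a minimum over routes with any number of quenches. It can be strictly smaller than the length used in ref. [6], so the estimate given there is not a bound on all protocols.

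## 2. Model

Energies are measured in units of $k_{\rm B}T$, and times in a fixed microscopic unit.

### 2.1 Engine

We take the engine of ref. [1] and give it finite rates. Its binding site is empty ($n=0$) or occupied ($n=1$). A cycle has three phases. In phase $A$ the site exchanges fuel molecules with a reservoir at chemical potential $\mu_A$. In phase $C$ it is closed, and a bound molecule is converted. In phase $B$ it exchanges product molecules at chemical potential $\mu_B$, with $\Delta\mu=\mu_A-\mu_B>0$.

A bound ligand has energy $\epsilon(t)$, which an external agent controls through the rotor. The energy of the empty engine is periodic and gives no net work. In phase $\alpha=A,B$ we write
$$x=\epsilon-\mu_\alpha,\qquad f=\frac1{e^x+1},\qquad v=f(1-f).\tag{1}$$
Detailed balance allows the binding and unbinding rates to be written as
$$\gamma_\alpha(f)\,f\qquad\text{and}\qquad\gamma_\alpha(f)\,(1-f).\tag{2}$$
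We assume that $\gamma_\alpha$ is positive and Lipschitz continuous on $[0,1]$. This includes heat-bath rates (constant $\gamma$) and Metropolis rates. It also includes $1/\gamma=f/k_{\rm on}+(1-f)/k_{\rm off}$, for which binding saturates at a diffusion-limited rate $k_{\rm on}$.

An *operation* is a choice of phase durations, with total at most $\tau$, and of a measurable function $\epsilon(t)$ fixed in advance. A ligand bound at time $t$ and released at $t'$ contributes $\epsilon(t)-\epsilon(t')$ to the delivered work $W$. As in ref. [1], $\epsilon=+\infty$ at the two ends of the cycle. Thus the engine starts empty, and a cycle that ends with a bound ligand fails. Given $\Lambda\ge0$, a cycle is a *success* if $W\ge\Delta\mu+\Lambda$.

We treat in parallel the *single-reservoir problem* of refs. [3,6]. It has one phase, in which $x$ goes from $x_{\rm in}$ to $x_{\rm fin}$, both finite, starting from equilibrium. Here $W=-\int n\,dx$ and $F(x)=\ln(1-f)$. Success means $W\ge-\Delta F+\Lambda$, with $\Lambda>0$.

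In both problems the probability of success is written as
$$P=e^{-\Lambda}(1-\delta).\tag{3}$$
Throughout, $\tau$ is large. Constants $C$, and those implied by $O(\cdot)$, may depend on $\Lambda$, $\Delta\mu$, $\gamma$ and the end points, but not on the operation.

### 2.2 Ticks and steps

The rates (2) are generated by a Poisson clock that ticks at rate $\gamma(f(t))$. At each tick $n$ is drawn afresh and equals 1 with probability $f(t)$.

A phase with an open site, read backwards in time, will be called a *stage*. In the internal time $s=\int\gamma\,dt$ a stage has length $s_{\rm f}\le C\tau$, and the clock has unit rate. Let $s_1<\dots<s_N$ be the ticks in the stage. We set $s_0=0$ and let the clock continue beyond $s_{\rm f}$. The gaps $w_k=s_{k+1}-s_k$ are independent exponential variables of mean one.

Let $f_k=f(s_k)$ for $1\le k\le N$. Each stage is also assigned end values $f_0=b$ and $f_{N+1}=c$:

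- In the single-reservoir problem, $b=f(x_{\rm fin})$ and $c=f(x_{\rm in})$.
- For the engine, $(b,c)=(0,1)$ in stage $B$ and $(b,c)=(1,0)$ in stage $A$.

*Step* $k$ leads from $f_k$ to $f_{k+1}$ and has size $\Delta_k=x_{k+1}-x_k$. We write $v_k=f_k(1-f_k)$ and $\gamma_k=\gamma(f_k)$.

Two properties of the clock will be needed. First, with probability $1-O(1/\tau)$, we have $N\le C\tau$ and $w_k\le\ln^2\tau$ for all $k\le N$. Second, for a fixed function $0\le U(s)\le U_0$,
$$\sum_{k=1}^NU(s_k)w_k^2\quad\text{has mean }\ 2\int_0^{s_{\rm f}}U\,ds\ \text{ and variance }\ O(U_0^2\tau).\tag{4}$$
This follows by splitting the sum into the martingale $\sum U(s_k)(w_k^2-2)$ and the Poisson sum $2\sum U(s_k)$.

### 2.3 Backward operation

Put $\rho_k(1)=f_k$ and $\rho_k(0)=1-f_k$. Given the ticks, let $n_0,\dots,n_N$ be independent with laws $\rho_0,\dots,\rho_N$, as they are in the backward operation. Define
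$$y_k=\ln\frac{\rho_k(n_k)}{\rho_{k+1}(n_k)},\qquad Y=\sum_ky_k.\tag{5}$$
Unrestricted sums run over the steps $0\le k\le N$ of all stages, and $Y=+\infty$ is possible. For finite $\Delta_k$,
$$y_k=n_k\Delta_k+F(x_k)-F(x_{k+1}).\tag{6}$$

Consider the single-reservoir problem. In the forward operation $n_k$ is drawn from $\rho_{k+1}$ instead of $\rho_k$. The forward probability of a history is therefore $e^{-Y}$ times its backward probability, and eq. (6) gives $Y=W+\Delta F$. This is Crooks' relation [7].

For the engine, apply the same argument to the ticks of both phases listed in one sequence. The ratio of the probabilities is then $e^{-(W-m\Delta\mu)}$, where $m$ is the occupancy in phase $C$. If $m=1$, inserting the value $f=1$ between the stages does not change the sum (5), so $Y=W-\Delta\mu$. If $m=0$, then $Y=\infty$, and a successful history has a ratio of at most $e^{-\Lambda-\Delta\mu}$.

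Introduce the *loss*
$$\ell(y)=\begin{cases}1&(y<0),\\ 1-e^{-y}&(0\le y\le\infty).\end{cases}$$
Denoting backward averages by $\langle\cdot\rangle$, we have obtained
$$\langle\ell(Y-\Lambda)\rangle-e^{-\Delta\mu}\,{\rm Prob}(Y=\infty)\le\delta\le\langle\ell(Y-\Lambda)\rangle.\tag{7}$$
In the single-reservoir problem the second relation is an equality. In both problems it follows that
$$\langle\ell(Y-\Lambda)\rangle\le C\delta,\qquad \delta\ge\langle\ell(Y-\Lambda);\,Y<\infty\rangle,\tag{8}$$
where the last average is restricted to the indicated event.

### 2.4 Routes

The thermodynamic distance [8] in a stage is
$$D(f,f')=\left|\int_f^{f'}\frac{du}{\sqrt{\gamma(u)u(1-u)}}\right|\le C|f-f'|^{1/2}.\tag{9}$$
A *route* leads from $b$ to $c$ in each stage by finitely many slow moves and quenches. A slow move from $f$ to $f'$ has length $D(f,f')$. A quench starts at an *edge* $a\in\{0,1\}$ and lands at a point $u$. It has no length, but it has the *cost* $-\ln(1-|u-a|)$, which may be zero. We define
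$$L=\inf\{\text{total length of a route of total cost }\Lambda\}.\tag{10}$$

The infimum is attained. A quench followed by a return to the same edge contributes a length that vanishes at zero cost and is concave for small cost; at the edge 0 its derivative is $[(1-u)/(u\gamma(u))]^{1/2}$. Two such cheap quenches at the same edge can therefore be merged without lengthening the route. Every other quench, except the last of a stage, has a cost bounded below or is followed by a move whose length is bounded below. Hence the number of quenches can be bounded, and compactness gives a minimum.

For the engine, suppose that stage $B$ has total cost $\lambda_B$. No quench can cross a level above $1-e^{-\lambda_B}$ upwards, so these levels must be crossed slowly. One initial quench removes all the rest of the length. Stage $A$ is the mirror image, and thus
$$L=\min_{\substack{\lambda_A,\lambda_B\ge0\\ \lambda_A+\lambda_B=\Lambda}}\left[\int_0^{e^{-\lambda_A}}\!\frac{du}{\sqrt{\gamma_A(u)u(1-u)}}+\int_{1-e^{-\lambda_B}}^1\frac{du}{\sqrt{\gamma_B(u)u(1-u)}}\right].\tag{11}$$
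In both problems $L>0$.

## 3. Finite-Time Operations of the Engine

### 3.1 Loss caused by small fluctuations

Let $\Phi$ be the standard normal distribution function, and put
$$G(\sigma)=\inf_{z\ge0}\,[\sigma z+\Phi(-z)].\tag{12}$$
The function $G$ is positive, increasing and concave. For small $\sigma$ the infimum is attained at $z=\sqrt{-\ln(2\pi\sigma^2)}$, so $G(\sigma)\sim\sigma\sqrt{2\ln(1/\sigma)}$.

We use the following form of Cramér's theorem (ref. [9], Proposition 4.5). Let $\xi_i$ be independent, bounded, centered variables with $\sum\langle\xi_i^2\rangle=1$. For $z\ge0$,
$$\frac{{\rm Prob}(\sum\xi_i\ge z)}{\Phi(-z)}=1+O(1)(1+z^3)\Gamma e^{4z^3\Gamma},\qquad\Gamma=\sum\langle|\xi_i|^3e^{z|\xi_i|}\rangle.$$

Let $Z$ be a sum of independent centered variables, with small total variance $\sigma^2$ and with each term bounded by $C\sigma^{3/2}$. Take $0\le z\le z_+=3\sqrt{\ln(1/\sigma)}$. The theorem, applied to $-Z/\sigma$, gives
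$$Q\equiv{\rm Prob}(Z<-z\sigma)=\Phi(-z)[1+O(\sigma^{1/3})].$$
Now $\ell(y)$ differs from $y+\mathbf 1_{y<0}$ by at most $|y|\mathbf 1_{y<0}+y^2/2$. Hence $\langle\ell(Z+z\sigma)\rangle$ differs from $z\sigma+Q$ by at most $\sigma\sqrt Q+O(\sigma^2z_+^2)$. Since $\sigma z+\Phi(-z)\ge\sigma$, we find
$$\langle\ell(Z+z\sigma)\rangle=[\sigma z+\Phi(-z)]\,[1+O(\sigma^{1/3})].\tag{13}$$

For $z<0$ the mean loss is at least ${\rm Prob}(Z<0)\ge1/4$. For $z>z_+$, Chebyshev's inequality shows that it is at least $\frac34(1-e^{-(z_+-2)\sigma})$, which exceeds $G(\sigma)$. Consequently
$$\langle\ell(Z+r)\rangle\ge G(\sigma)[1-O(\sigma^{1/3})]\quad\text{for every real }r.\tag{14}$$

From here on we fix
$$\sigma=L\sqrt{2/\tau},\qquad z_*=\sqrt{\ln\frac{\tau}{4\pi L^2}},\qquad h=\tau^{-3/4},\tag{15}$$
so that $G(\sigma)=\sigma z_*+\Phi(-z_*)$.

### 3.2 Operation along the shortest route

Take a shortest route and raise the cost of one quench by $z_*\sigma$. (For the engine with $\Lambda=0$, use a quench of zero cost.) Move every end of a slow move that lies outside $[1/\tau,1-1/\tau]$ to the nearest point of this interval. By eq. (9), the length becomes $L+O(\tau^{-1/5})$.

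The backward operation performs each quench instantaneously. It begins each slow move, including any of zero length, with a pause of duration $\tau^{1/2}$. It then proceeds according to
$$dt=\left(K\sqrt{v/\gamma}+\tau^{4/5}\right)|dx|.\tag{16}$$
Phase $C$ takes no time, and the constant $K$ is chosen to make the total duration $\tau$. The total distance covered in $x$ is $O(\ln\tau)$, and $\int\sqrt{v/\gamma}\,|dx|$ is the length of the route. Therefore $K=(\tau/L)[1+O(\tau^{-1/5}\ln\tau)]$.

Suppose that all gaps are at most $\ln^2\tau$. Then every pause contains a tick. A bounded number of steps contain a quench, or begin or end at an edge. With probability $1-O(1/\tau)$ each of these has $n_k$ equal to the edge involved, and their $y_k$ then add up to $\Lambda+z_*\sigma+O(1/\tau)$.

All other steps have $|\Delta_k|\le h$. By eq. (6) their sum has variance $V=\sum v_k\Delta_k^2$ and mean $O(V)$. Put $U=v\,(dx/ds)^2$, which is $O(\tau^{-2})$. During a move, $\ln|dx/ds|$ is a Lipschitz function of $x$, uniformly in $\tau$. Hence
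$$v_k\Delta_k^2=U(s_k)w_k^2\,[1+O(h)],$$
except for a bounded number of steps at the ends of the moves, where both sides are $O(h^2)$. Moreover,
$$2\int U\,ds=2\int\frac{(v/\gamma)\,|dx|}{K\sqrt{v/\gamma}+\tau^{4/5}}=\sigma^2[1+O(\tau^{-1/5}\ln\tau)].$$
Equation (4) and Chebyshev's inequality now give $V=\sigma^2[1+O(\tau^{-1/8})]$ with probability $1-O(\tau^{-3/4})$.

For such ticks, eq. (13) applies with standard deviation $\sqrt V$ and $z=z_*[1+O(\tau^{-1/8})]$. By eq. (7), this operation achieves
$$\delta\le G(\sigma)\,[1+O(\tau^{-1/8}\ln\tau)].\tag{17}$$

### 3.3 Arbitrary operation

We now bound $\delta$ from below. We may assume $\delta\le\tau^{-1/2}\ln\tau$, since otherwise $\delta>G(\sigma)$. Set
$$\omega=\tau^{-7/16},\qquad q=\tau^{-1/72},\qquad\eta=q^3.$$
The ticks will be called *regular* if the following three conditions hold:

- The mean of $\ell(Y-\Lambda)$, given the ticks, is at most $\omega$.
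- In every stage, $N\le C\tau$ and $w_k\le\ln^2\tau$ for $k\le N$.
- $\sum_kw_k^2/\gamma_k\le2\tau+\tau^{3/4}$.

The first condition is controlled by eq. (8) and Markov's inequality. The third is controlled by eq. (4), because $\int ds/\gamma$ is the physical duration of a stage. The ticks are thus irregular with probability $O(\tau^{-1/16}\ln\tau)$.

**(i) Sizes of the steps.** Fix regular ticks. A step is *small* if $|\Delta_k|\le h$ and *medium* if $h<|\Delta_k|\le1$. All other steps, including those that begin or end at an edge, are *large*.

The event $Y=\infty$ has probability at most $\omega$ and involves only the steps that end at an edge. Conditioning on $Y<\infty$ leaves the other $n_k$ independent with unchanged laws, and does not increase the mean loss. Under this conditioning $\langle\min(|Y-\Lambda|,1)\rangle\le2\omega$.

We next average a characteristic function, as in Esseen's treatment of concentration functions [10]. For $2\le\Xi\le1/(4\omega)$ and $0\le\xi\le\Xi$,
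$$e^{-4\Xi\omega}\le1-2\Xi\omega\le|\langle e^{i\xi Y}\rangle|\le\exp\Big[-\sum v_k(1-\cos\xi\Delta_k)\Big],$$
where the sum is over finite $\Delta_k$. Take logarithms, average over $\xi$, and use $1-(\sin u)/u\ge\min(u^2,1)/7$. This gives $\sum v_k\min(\Xi^2\Delta_k^2,1)\le28\,\Xi\omega$. The two extreme values of $\Xi$ yield
$$\sum v_k\min(\Delta_k^2,1)\le56\omega,\qquad\sum v_k\min(\Delta_k^2,16\omega^2)\le112\omega^2.\tag{18}$$

Let $a_k$ be the more probable value of $n_k$. From eq. (18),
$$V\equiv\sum_{\rm small}v_k\Delta_k^2=O(\omega^2),\qquad\sum_{\rm medium}v_k|\Delta_k|=O(\tau^{-1/8}),\qquad\sum_{\rm large}|f_k-a_k|=O(\omega).\tag{19}$$
For the second estimate, the steps with $|\Delta_k|\le4\omega$ contribute at most $112\omega^2/h$. The remaining medium steps have $\sum v_k\le7$ and contribute $O(\omega^{1/2})$ by the Cauchy–Schwarz inequality. The third estimate says that *large steps start very near an edge*.

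In a step that is not large, each of $f$, $1-f$ and $v$ changes by at most a factor $e$. Also
$$|f_{k+1}-f_k|\le e\,v_k|\Delta_k|,\qquad D(f_k,f_{k+1})=\sqrt{v_k/\gamma_k}\,|\Delta_k|\,[1+O(|\Delta_k|)].\tag{20}$$
By eq. (6), $y_k$ then has mean $O(v_k\Delta_k^2)$ and variance $v_k\Delta_k^2$.

By Markov's and Chebyshev's inequalities, three things therefore occur together with positive probability. The steps that are not large add up to $O(\omega^{1/2})$, all large steps have $n_k=a_k$, and $|Y-\Lambda|=O(\omega)$. Assign to a large step the cost $\lambda_k=-\ln(1-|f_{k+1}-a_k|)$. When $n_k=a_k$ we have $y_k=\lambda_k+\ln(1-|f_k-a_k|)$, and so
$$\sum_{\rm large}\lambda_k=\Lambda+O(\omega^{1/2}).\tag{21}$$

**(ii) Randomness of the ticks.** The agent does not know when the clock will tick, and this doubles the least possible variance. To see this, consider one stage and set $f(s)=c$ for $s\ge s_{\rm f}$. Put $\psi(s)=D(0,f(s))$, $\psi_k=D(0,f_k)$ and $g_k=\psi_{k+1}-\psi_k$.

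The sum of two consecutive gaps has density $we^{-w}$. Writing $\langle\cdot\rangle_k$ for the average given $s_1,\dots,s_k$, we obtain the identity
$$\langle w_kg_k\rangle_k=\int_0^\infty we^{-w}[\psi(s_k+w)-\psi_k]\,dw=\langle g_k+g_{k+1}\rangle_k.\tag{22}$$
It requires no smoothness of the operation.

Call $k\le N$ a *bulk index* if $\eta\le f_k\le1-\eta$. Set $\zeta_k=w_kg_k-g_k-g_{k+1}$ for a bulk index, and $\zeta_k=0$ otherwise. Then $\langle\zeta_k\rangle_k=0$, and $\zeta_k$ is determined by $s_1,\dots,s_{k+2}$. The partial sums over even $k$ and over odd $k$ are therefore two martingales.

Suppose the ticks are regular and $k$ is a bulk index. By eq. (19) step $k$ is not large. Then $v_{k+1}\ge v_k/e$, so step $k+1$ is not large either (for $k=N$ we have $g_{k+1}=0$). Equations (18) and (20) give $\sum\zeta_k^2=O(\omega\ln^4\tau)$.

Stop each martingale when the sum of its squared increments first exceeds $\tau^{-1/16}$. This never happens for regular ticks. Since $|\zeta_k|\le C(1+w_k)$, the increment that causes the stop adds to the mean square at most $C\ln^4\tau$ times the probability of irregular ticks. Gaps longer than $\ln^2\tau$ add a term smaller than any power of $1/\tau$. The stopped martingales thus have mean square $O(\tau^{-1/16}\ln^5\tau)$.

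By Doob's inequality, all their partial sums are at most $\tau^{-1/48}$ in modulus, except on a set of ticks of probability $O(\tau^{-1/48}\ln^5\tau)$. We discard this set together with the irregular ticks.

For a *run* of consecutive bulk indices $i\le k<j$,
$$\sum_{k=i}^{j-1}w_kg_k=\sum_{k=i}^{j-1}\zeta_k+2(\psi_j-\psi_i)+g_j-g_i,$$
and $g_i$, $g_j$ are $O(\omega^{1/2})$. For all the retained ticks, every run therefore satisfies
$$\sum_{k=i}^{j-1}w_k|g_k|\ge2D(f_i,f_j)-C\tau^{-1/48}.\tag{23}$$

**(iii) The route traced by the operation.** We aim to prove $V\ge\sigma^2[1-O(q^{1/4})]$ for the retained ticks, so we may suppose $V<\sigma^2$. The Cauchy–Schwarz inequality then gives $\sum_{\rm small}\sqrt{v_k}\,|\Delta_k|=O(1)$.

A large step is *major* if $|f_{k+1}-a_k|>q$ and *minor* otherwise. By eq. (21) there are $O(1/q)$ major steps.

The minor steps have little total cost. To show this for the edge 0, follow $\min(f,q)$ through a stage; its net change is at most $q$.

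- A minor step from the edge 0 raises it by at least $\lambda_k/2-f_k$.
- A major step from the edge 0 does not lower it.
- A large step from the edge 1 cannot land below $q$, because its cost would exceed $\ln(1/q)$, contrary to eq. (21).
- Small steps affect it only when $v_k\le2q$, so by eq. (20) they change it by $O(\sqrt q)$ in total.
- Medium steps change it by $O(\tau^{-1/8})$ in total.

Using eq. (19), and treating the edge 1 in the same way, we get $\sum_{\rm minor}\lambda_k=O(\sqrt q)$.

Form the route whose quenches are $a_k\to f_{k+1}$ for the major steps, and call its length $\mathcal L$. Its cost lies between $\Lambda-O(\sqrt q)$ and $\Lambda+O(\omega^{1/2})$. If the cost is not $\Lambda$, the route has a quench. Adjusting the cost of that quench, which exceeds $q\gg\omega^{1/2}$, makes the total equal to $\Lambda$ and moves one landing point by $O(\sqrt q)$. Equation (9) gives
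$$\mathcal L\ge L-O(q^{1/4}).\tag{24}$$

Each slow move of this route contains a run of nearly the same length. Let the move go from $u$ to $u'$, and assume $u'<u$; the other case is symmetric. The corresponding steps contain no major step. They start at $u$ and end either within $O(\omega)$ of the edge $u'=0$ or exactly at $u'=c$.

Put $u_+=\min(u,1-2q)$ and $u_-=\max(u',\eta)$. If $u_+\le u_-$, we select no run. Otherwise, let $j$ be the first index of the move with $f_j\le u_-$, and let $i$ be the last earlier index with $f_i\ge u_+$. All indices strictly between them are bulk indices.

Step $i$ starts above $\eta$ and lands below $1-2q$, so it is not minor, and hence not large. Thus $1-f_i\ge2q/e>\eta$, and $i$ is also a bulk index. The run has $D(f_i,f_j)\ge D(u_-,u_+)$.

In either case, the length lost is at most $D(u',u_-)+D(u_+,u)$. The first term is $O(\sqrt\eta)$. The second is $O(\sqrt q)$ and occurs only if $u>1-2q$. In that event the move is the last of its stage, or else it ends at 0 and its length is bounded below.

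There are $O(1/q)$ moves, and $\sqrt\eta/q=\sqrt q$. We have therefore found $O(1/q)$ disjoint runs with
$$\sum_{\rm runs}D(f_i,f_j)\ge\mathcal L\,[1-O(\sqrt q)]-O(\sqrt q)\ge L-O(q^{1/4}).\tag{25}$$

**(iv) The least variance.** Add eq. (23) over these runs. The accumulated error is $O(q^{-1}\tau^{-1/48})=O(\sqrt q)$. A medium step with a bulk index has $|g_k|\le C\eta^{-1/2}v_k|\Delta_k|$. By eq. (19), such steps contribute only $O(\eta^{-1/2}\tau^{-1/8}\ln^2\tau)$, which is also $O(\sqrt q)$. Equations (20) and (25) leave
$$\sum_{\rm small}w_k\sqrt{v_k/\gamma_k}\,|\Delta_k|\ge2L-O(q^{1/4}).$$
The Cauchy–Schwarz inequality and the third condition of regularity now give
$$V\ge\frac{[2L-O(q^{1/4})]^2}{2\tau+\tau^{3/4}}=\sigma^2[1-O(q^{1/4})].\tag{26}$$

Given the ticks and the event $Y<\infty$, we have $Y=Z+R$. Here $Z$ is the centered sum over the small steps, and $R$ is independent of $Z$. The variance of $Z$ is $V=O(\omega^2)$, and its terms are bounded by $h\le CV^{3/4}$. Equation (14) therefore applies for every value of $R$.

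The event $Y<\infty$ has conditional probability at least $1-\omega$. Averaging over the retained ticks, and using eq. (8) and the monotonicity and concavity of $G$, we conclude that every operation obeys
$$\delta\ge G(\sigma)\,[1-O(\tau^{-1/288})].\tag{27}$$

### 3.4 Largest probability of success

Equations (17) and (27) together give our main result. *For the engine, and also for the single-reservoir problem, the supremum of the success probability over all operations of duration $\tau$ is*
$$\boxed{P_{\max}=e^{-\Lambda}\left\{1-G\!\left(L\sqrt{2/\tau}\right)\left[1+O(\tau^{-1/288})\right]\right\}}\tag{28}$$
*with $G$ given by eq. (12) and $L$ by eq. (10), which for the engine reduces to eq. (11).* We have not tried to optimize the exponent of the error. Expanding the normal tail gives
$$1-e^{\Lambda}P_{\max}=L\sqrt{\frac2\tau\left(\ln\frac{\tau}{4\pi L^2}+2\right)}\;\left[1+O\!\left(\frac1{\ln^2\tau}\right)\right].\tag{29}$$

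The main model of ref. [6] consists of $N$ level shifts separated by complete equilibrations. It corresponds to deterministic ticks with $w_k=1$ and $\gamma=1$, and with $N$ in place of $\tau$. Part (ii) is then unnecessary, because the triangle inequality gives eq. (23) without the factor 2. Equation (26) becomes $V\ge(L^2/N)[1-O(q^{1/4})]$, and the construction of §3.2 gives $V\simeq\int U\,ds\simeq L^2/N$.

*Equation (28) therefore holds for that model with $L/\sqrt N$ as the argument of $G$, and the relative gap is asymptotically $L\sqrt{\ln N/N}$.* The gap is not a pure power. Its local exponent, approximately $\frac12(1-z_*^{-2})$ with $z_*^2=\ln(N/2\pi L^2)$, approaches $1/2$ only logarithmically. This is consistent with the value $0.44$ fitted in ref. [6].

## 4. Mechanism of the Excess Work

Let us read the best route for the engine in the forward direction, omitting the small margins of §3.2. In phase $A$ the level is lowered slowly until the site is occupied with probability $p_1=e^{-\lambda_A}$. The level is then dropped suddenly and the site is closed. Phase $B$ begins with an equilibrium occupancy $p_2\simeq1$. The level is raised slowly until the occupancy is $p_3=1-e^{-\lambda_B}$, and then suddenly to infinity.

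The cycle succeeds if the site is occupied at the first sudden stroke and empty at the second. This has probability $p_1(1-p_3)=e^{-\Lambda}$, and in the slow limit the work is
$$W=\Delta\mu+\ln\frac{p_2}{p_1}-\ln(1-p_3).\tag{30}$$
For $p_3=0$ this is Sasaki's single-cycle formula [1].

At a finite speed, the slow strokes spread the work over a width $\sigma$. The agent must aim above the target by $z\sigma$, which lowers the success probability by a fraction $z\sigma$. A fraction $\Phi(-z)$ still falls short. The function $G$ is the best compromise between these two losses, as the Gaussian picture of ref. [6] suggests. Section 3.3 shows that non-Gaussian statistics offer no way around it.

In the slow limit, every division of $\Lambda$ between the two sudden strokes is equally good. In a finite time the division matters, because each sudden stroke removes part of a slow one. For constant rates, eq. (11) reads
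$$L=\min_{\lambda_A+\lambda_B=\Lambda}\left[\frac{2\arcsin e^{-\lambda_A/2}}{\sqrt{\gamma_A}}+\frac{2\arcsin e^{-\lambda_B/2}}{\sqrt{\gamma_B}}\right].$$
The expression is convex, and its minimum satisfies $\gamma_A(e^{\lambda_A}-1)=\gamma_B(e^{\lambda_B}-1)$. *For $\Lambda>0$ the shortest route always uses both sudden strokes.*

For equal rates, the optimal length and the length $L_1$ of the one-quench cycle are
$$L=\frac{4}{\sqrt\gamma}\arcsin e^{-\Lambda/4},\qquad L_1=\frac{\pi+2\arcsin e^{-\Lambda/2}}{\sqrt\gamma}.\tag{31}$$
The time needed to reach a given small gap is proportional to the square of the length. The second quench saves a factor $16/9$ at $\Lambda=2\ln2$, and a factor of about $(\pi^2/16)e^{\Lambda/2}$ for large $\Lambda$.

The same effect occurs in the setting of ref. [6]. Take $\gamma=1$, $b=c=1/2$ and $\Lambda>\ln2$. The shortest route with one quench has length $2\arccos e^{-\Lambda/2}$. Another route moves to 0, quenches at cost $\Lambda-\ln2$, moves to 1, and quenches to $1/2$. Its length is
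$$\frac\pi2+2\arcsin\sqrt{2e^{-\Lambda}}.$$
This is smaller for every $\Lambda>\ln10$, and the ratio of the two lengths tends to $1/2$ as $\Lambda\to\infty$. *The finite-time estimate of ref. [6] can therefore be exceeded by a protocol with two quenches.*

## 5. Concluding Remarks

We have determined the largest probability with which a single-site chemical engine exceeds the second-law limit in a long but finite time. The result (28) combines an explicit operation (§3.2) with a matching bound on all operations (§3.3). The kinetics enter its leading term only through the length $L$. For $\Lambda=0$ it gives the largest probability of recovering the whole free energy of the reaction in one cycle.

The result is asymptotic in $\tau$ at fixed $\Lambda$. We have not limited the work lost in a failed cycle, and the average work still obeys the second law. Feedback, unbounded rates and engines with more than two states are not covered.

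A single-electron device like that of ref. [4] would be a natural place to compare one and two quenches. To the extent that its rates have the form (2), the two-quench route of §4 should give the higher success probability at the same long duration when $\Lambda>\ln10$.

Several other theoretical studies are related to this one. The average performance of chemical engines at finite speed is treated in refs. [11,12]. The least average dissipation with finitely many relaxations is treated in ref. [13]. Nearly deterministic work extraction is studied in ref. [14], and guarantees for erasure in finite time are given in ref. [15].

## References

1. K. Sasaki, J. Phys. Soc. Jpn. **74** (2005) 2973; arXiv:cond-mat/0508037.
2. C. Jarzynski, Phys. Rev. Lett. **78** (1997) 2690; Annu. Rev. Condens. Matter Phys. **2** (2011) 329.
3. V. Cavina, A. Mari and V. Giovannetti, Sci. Rep. **6** (2016) 29282.
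4. O. Maillet *et al.*, Phys. Rev. Lett. **122** (2019) 150604.
5. N. Barros, S. Ciliberto and L. Bellon, Phys. Rev. Lett. **133** (2024) 057101.
6. H. J. D. Miller and M. Perarnau-Llobet, SciPost Phys. **14** (2023) 072; arXiv:2205.03065.
7. G. E. Crooks, Phys. Rev. E **60** (1999) 2721.
8. P. Salamon and R. S. Berry, Phys. Rev. Lett. **51** (1983) 1127; D. A. Sivak and G. E. Crooks, Phys. Rev. Lett. **108** (2012) 190602.
9. L. H. Y. Chen, X. Fang and Q.-M. Shao, Ann. Probab. **41** (2013) 262.
10. C. G. Esseen, Z. Wahrscheinlichkeitstheorie verw. Gebiete **9** (1968) 290.
11. K. Sasaki, R. Kanada and S. Amari, arXiv:cond-mat/0607506.
12. H. Hooyberghs *et al.*, arXiv:1306.3866.
13. B. Ansbacher, H. Hartle, A. Yadav, J. Korbel and D. H. Wolpert, arXiv:2608.25207.
14. J. Åberg, Nat. Commun. **4** (2013) 1925.
15. C. Browne, A. J. P. Garner, O. C. O. Dahlsten and V. Vedral, Phys. Rev. Lett. **113** (2014) 100603.
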